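\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[round]{natbib}
\usepackage{times}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem,style=definition]{definition}

\DeclareMathOperator{\nnz}{\mathsf{nnz}}
\DeclareMathOperator{\ns}{\mathsf{ns}}
\DeclareMathOperator{\sr}{\mathsf{sr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Entrywise Sampling of Numerically Sparse Matrices:\\ A Short Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matrix may have many non-zero entries even though a few of them carry most of the mass of each row and column. The numerical sparsity $\ns(A)$ quantifies this situation. Braverman, Krauthgamer, Krishnan and Sapir proved that every $A\in\R^{m\times n}$ with $m\ge n$ can be approximated to spectral-norm error $\epsilon\|A\|_2$ by sampling $O((S+\sqrt{nS})\log m)$ of its entries, where $S=\epsilon^{-2}\ns(A)\sr(A)$ and $\sr(A)$ is the stable rank. Their proof combines three sampling distributions with the matrix Bernstein inequality.

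We prove this theorem from first principles in about a page. The sampling probabilities are given by one formula, and matrix concentration is replaced by a one-step recursion for the total weight of walks in a bipartite graph. A short addition to the argument removes the term $\sqrt{nS}$, and shows that $O(S\log(2S))$ entries suffice for constant success probability, whatever the dimensions of $A$.
\end{abstract}

\section{Introduction}

Many matrix algorithms pay for every non-zero entry of their input, however small that entry is. A matrix that is sparse except for noise can therefore cost as much as a dense one, and it is useful to replace it by a matrix that is truly sparse.

The extent to which this is possible is governed by a relaxed count of the non-zeros. The \emph{numerical sparsity} of a vector $a\neq0$ \citep{lopes,gupta} is
\[
  \ns(a):=\|a\|_1^2/\|a\|_2^2 ,
\]
and $\ns(0):=0$. For a matrix $A$, the quantity $\ns(A)$ is the largest value of $\ns(a)$ as $a$ ranges over both the rows and the columns. Following \citet{am}, the quality of a replacement for $A$ is measured in the spectral norm $\|\cdot\|_2$.

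\begin{definition}\label{def:sparsifier}
A matrix $\tilde A$ is an \emph{$\epsilon$-spectral-norm sparsifier} of $A$ if it is formed by keeping and rescaling a sample of the entries of $A$, and $\|\tilde A-A\|_2\le\epsilon\|A\|_2$.
\end{definition}

We write $A_i$ for row $i$ of $A$, $A^j$ for column $j$, and $\nnz(A)$ for the number of non-zero entries. The stable rank is $\sr(A):=\|A\|_F^2/\|A\|_2^2$, where $\|\cdot\|_F$ is the Frobenius norm. Throughout, $A\in\R^{m\times n}$ is non-zero, $m\ge\max\{n,2\}$, and
\[
  S:=\epsilon^{-2}\ns(A)\sr(A).
\]
An event holds \emph{with high probability} if it fails with probability at most $m^{-C}$, for an arbitrary constant $C>0$ fixed in advance.

\subsection{Main Results}

Our main contribution is a short, self-contained proof of the main theorem of \citet{bkks}.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
For every $A\in\R^{m\times n}$ with $m\ge n$ and every $\epsilon>0$, one can compute a random matrix $\tilde A$ that with high probability is an $\epsilon$-spectral-norm sparsifier of $A$, and that satisfies $\E\tilde A=A$ and
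\[
  \E\nnz(\tilde A)=O\Big(\epsilon^{-2}\ns(A)\sr(A)\log m+\epsilon^{-1}\sqrt{\ns(A)\sr(A)\,n}\,\log m\Big).
\]
Given $\|A\|_2$ up to a constant factor, the computation takes time $O(\nnz(A))$.
\end{restatable}

The proof bounds a moment of order $h\approx\log m$ of the error by a weighted count of walks of length $h$. A step of a walk uses either an old edge or a new one. There are fewer than $h$ old edges, and we choose the sampling probabilities so that the new edges have total weight at most $h$. Every step thus costs a factor of at most $2h$, whatever happened before it. There is no need to classify walks by their shape, or even to count how many of their edges are new. Beyond this count, we use only the inequalities of Markov and Cauchy--Schwarz and the fact that the trace of a positive semidefinite matrix bounds its largest eigenvalue.

\paragraph{A Dimension-Free Bound.}
The second term in Theorem~\ref{thm:main} is $\sqrt{nS}\log m$, and it dominates when $S<n$. The proof shows that this term pays only for entries whose row and column both have small $\ell_1$-norm. All such entries can be discarded together.

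\begin{restatable}{theorem}{secondthm}\label{thm:second}
For every $A\in\R^{m\times n}$ with $m\ge n$, every $0<\epsilon<1$ and every $0<\eta\le\frac12$, one can compute a random matrix $\tilde A$ that with probability at least $1-\eta$ is an $\epsilon$-spectral-norm sparsifier of $A$, and that satisfies
\[
  \E\nnz(\tilde A)=O\Big(S\log\frac{\min\{S,m\}}{\eta}\Big).
\]
Given $\|A\|_2$ up to a constant factor, the computation takes time $O(\nnz(A))$.
\end{restatable}

For $\eta=m^{-C}$ this is $O(S\log m)$, the first term of Theorem~\ref{thm:main} alone. The output is now biased, which Definition~\ref{def:sparsifier} permits. We are not aware of an earlier proof of this bound. For constant $\eta$ it is optimal in the worst case up to a factor $O(\log(2S))$, because \citet[Theorem~3 and the discussion after it]{bdmrsw} show that block-diagonal matrices with all-ones blocks require $\Omega(S)$ non-zeros when $\epsilon<\frac12$ and the block size is at least a large constant times $\epsilon^{-2}$.

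\subsection{Comparison to Previous Work}

Table~\ref{table:comparison} lists the main sparsification bounds, together with the tool that controls the error in each. \citet{akl} sampled with probabilities that depend on the $\ell_1$-norms of the rows, and obtained a bound of the form of Theorem~\ref{thm:main} for a restricted class of matrices. \citet{bkks} reached all matrices by using the columns as well. They normalize three distributions, proportional to $|A_{ij}|$, $|A_{ij}|\,\|A_i\|_1$ and $|A_{ij}|\,\|A^j\|_1$, take their maximum, and then choose a sampling budget. These three ingredients are also ours. We add them with explicit coefficients, so that no normalization or budget is needed. Probabilities with a row term and a column term were used earlier by \citet{cohen}, for directed graphs.

\begin{table}[t]
\caption{\label{table:comparison}Sparsification of an $n\times n$ matrix, where $S=\epsilon^{-2}\ns(A)\sr(A)$. Earlier bounds are in the form given by \citet{bkks}, and $\tilde O$ hides logarithmic factors.}
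\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|lll|}
\hline
\textbf{Expected sparsity} & \textbf{Reference} & \textbf{Error analysis}\\
\hline\hline
$O(\epsilon^{-2}n\sr(A)+n\polylog n)$ & \citet{am} & F\"uredi--Koml\'os-type bound\\
$O(n\sqrt S)$ & \citet{ahk} & scalar tail bounds and a net\\
$\tilde O(\epsilon^{-2}n\sr(A))$ & \citet{dz} & matrix Bernstein\\
$\tilde O(S+\sqrt{nS})$, restricted inputs & \citet{akl} & matrix Bernstein\\
$O((S+\sqrt{nS})\log n)$ & \citet{bkks} & matrix Bernstein\\
\hline
$O((S+\sqrt{nS})\log n)$ & Theorem~\ref{thm:main} & Lemma~\ref{lem:walks}\\
$O(S\log(2S))$, constant probability & Theorem~\ref{thm:second} & Lemma~\ref{lem:walks} and Schur's test\\
\hline
\end{tabular}
\end{center}
\end{table}

The main simplification is in the error analysis. Both \citet{akl} and \citet{bkks} invoke the matrix Bernstein inequality of \citet{tropp12}, whose standard proof goes through the matrix Laplace transform and Lieb's concavity theorem; see \citet{tropp26} for a recent account. More elementary routes to bounds of this kind exist, such as symmetrization followed by the matrix Khintchine inequality \citep{tropp16}. For matrices with independent entries, finer moment computations give sharper estimates \citep{lupeng,bvh}. We therefore claim no novelty for the inequality in Lemma~\ref{lem:walks}. Its point is that it suffices for Theorem~\ref{thm:main} and can be proved in two paragraphs.

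Distinguishing new from old steps in a trace expansion is a classical idea \citep{fk}. The closest argument we know is that of \citet{hkm} for the hypergraph Moore bound. They control new steps by a degree normalization with an additive constant, and old steps by the length of the walk. We adapt this idea to sampling, and balance the two costs so that a single recursion remains. Discarding part of the matrix before sampling, as in Theorem~\ref{thm:second}, was done by \citet{dz}. They discard entries of small magnitude, whereas we decide by the norms of the row and the column.

\section{Spectral-Norm Sparsification}

This section contains the complete proof of Theorem~\ref{thm:main}, restated below. Theorem~\ref{thm:second} is then derived in Section~\ref{sec:second}.

\mainthm*

We begin with the count of walks. It applies to matrices of any shape.

\begin{lemma}\label{lem:walks}
Let $h\ge2$ be an even integer, and let $Y$ be a real random matrix with $n$ columns whose entries are independent, have mean zero, and lie in $[-1,1]$. If the variances of the entries sum to at most $h$ in every row and in every column, then
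\[
  \mathbb P\big(\|Y\|_2>4h\big)\le n2^{-h}.
\]
\end{lemma}

\begin{proof}
Regard each position $e=(i,j)$ as an undirected edge between row $i$ and column $j$. Define the \emph{weight} of a walk in this bipartite graph as the product of $\E Y_e^2$ over its \emph{distinct} edges. Let $W_t$ be the total weight of all walks of length $t$ that start at a column, so $W_0=n$. Extend a walk of length $t<h$ by one step. If the step reuses an edge, there are at most $t$ choices and the weight does not change. If it uses a new edge $e$, the weight is multiplied by $\E Y_e^2$, and these factors sum to at most $h$ because the available edges lie in one row or in one column. Hence $W_{t+1}\le 2hW_t$, and so $W_h\le n(2h)^h$.

The trace of $(Y^\top Y)^{h/2}$ is the sum of $Y_{e_1}\cdots Y_{e_h}$ over the closed walks $e_1,\dots,e_h$ that start at a column. We have $|\E Y_e^\ell|\le\E Y_e^2$ for every $\ell\ge1$: for $\ell=1$ because $\E Y_e=0$, and for $\ell\ge2$ because $|Y_e|\le1$. By independence, the expectation of each term is therefore at most the weight of its walk. Thus
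\[
  \E\|Y\|_2^h\le\E\tr\big((Y^\top Y)^{h/2}\big)\le W_h\le n(2h)^h ,
\]
and Markov's inequality gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the estimate of $\|A\|_2$, computing one first if none is given, to choose $\delta=\Theta(\epsilon\|A\|_2)$ with $4\delta\le\epsilon\|A\|_2$. Let $h$ be the least even integer that is at least $(C+1)\log_2m$. Write $r_i=\|A_i\|_1$ and $c_j=\|A^j\|_1$, and set
\begin{equation}\label{eq:prob}
  \boxed{\quad p_{ij}=\min\Big\{1,\ \frac{h\,|A_{ij}|\,(r_i+c_j+\delta)}{\delta^2}\Big\}.\quad}
\end{equation}
Independently for each position, let $\tilde A_{ij}=A_{ij}/p_{ij}$ with probability $p_{ij}$, and $\tilde A_{ij}=0$ otherwise. Then $\E\tilde A=A$. One pass over the non-zeros of $A$ computes the sums $r_i,c_j$ and a second pass samples, so the time is $O(\nnz(A))$.

\emph{Error.} Let $Y=\frac h\delta(\tilde A-A)$. If $p_{ij}\in\{0,1\}$ then $Y_{ij}=0$. Otherwise $\tilde A_{ij}-A_{ij}$ has magnitude at most $|A_{ij}|/p_{ij}$ and variance at most $A_{ij}^2/p_{ij}$. In both cases
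\begin{equation}\label{eq:entries}
  |Y_{ij}|\le\frac{\delta}{r_i+c_j+\delta}\le1
  \qquad\text{and}\qquad
  \E Y_{ij}^2\le\frac{h\,|A_{ij}|}{r_i+c_j+\delta}.
\end{equation}
Since $\sum_j|A_{ij}|=r_i$ and $\sum_i|A_{ij}|=c_j$, the variances sum to at most $h$ in every row and column. By Lemma~\ref{lem:walks}, $\|\tilde A-A\|_2\le4\delta\le\epsilon\|A\|_2$ except with probability $n2^{-h}\le m^{-C}$.

\emph{Sparsity.} The definition of numerical sparsity gives
\begin{equation}\label{eq:ns}
  \sum_ir_i^2+\sum_jc_j^2\le2\ns(A)\|A\|_F^2=O(\delta^2S).
\end{equation}
Summing \eqref{eq:prob} and using the Cauchy--Schwarz inequality $\sum_jc_j\le(n\sum_jc_j^2)^{1/2}$, we get
\[
  \E\nnz(\tilde A)=\sum_{i,j}p_{ij}
  \le\frac h{\delta^2}\Big(\sum_ir_i^2+\sum_jc_j^2\Big)+\frac h\delta\sum_jc_j
  =O\big(hS+h\sqrt{nS}\big).
\]
As $h=O(\log m)$, this is the required bound.
\end{proof}

\subsection{A Dimension-Free Sampling Scheme}\label{sec:second}

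The term $\sqrt{nS}$ came from the summand $\delta$ in \eqref{eq:prob}. This summand matters only at positions where $r_i$ and $c_j$ are both at most $\delta$, and we now leave those positions out.

\secondthm*

\begin{proof}
Choose $\delta=\Theta(\epsilon\|A\|_2)$ with $9\delta\le\epsilon\|A\|_2$. Call a row or a column \emph{heavy} if its $\ell_1$-norm exceeds $\delta$, and \emph{light} otherwise. Let $L$ agree with $A$ at the positions whose row and column are both light, and be zero elsewhere. Every row and column of $L$ has $\ell_1$-norm at most $\delta$, so for unit vectors $x,y$,
\[
  |x^\top Ly|\le\sum_{i,j}|L_{ij}|\,\frac{x_i^2+y_j^2}{2}\le\delta .
\]
Thus $\|L\|_2\le\delta$ (this is Schur's test), and in particular $L\ne A$. The total number $N$ of heavy rows and heavy columns therefore satisfies $1\le N\le2m$, and $N=O(S)$ by \eqref{eq:ns}. Let $h$ be the least even integer that is at least $\log_2(N/\eta)$. Since $S\ge1$ and $\eta\le\frac12$, we have $2\le h=O(\log(\min\{S,m\}/\eta))$.

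Set $\tilde A_{ij}=0$ where the row and the column are both light. Sample and rescale all other entries as before, according to \eqref{eq:prob}, with $r_i$ and $c_j$ still computed from $A$. The time is again $O(\nnz(A))$.

\emph{Error.} The matrix $Y=\frac h\delta(\tilde A-A+L)$ has independent mean-zero entries that satisfy \eqref{eq:entries}. It is supported on two submatrices: $Y'$, formed by the heavy columns, and $Y''$, formed by the heavy rows and the light columns. Apply Lemma~\ref{lem:walks} to $Y'$ and to the transpose of $Y''$, ignoring either one if it is empty. Together these two matrices have at most $N$ columns. Hence, except with probability $N2^{-h}\le\eta$,
\[
  \|\tilde A-A\|_2\le\frac\delta h\big(\|Y'\|_2+\|Y''\|_2\big)+\|L\|_2\le9\delta\le\epsilon\|A\|_2 .
\]

\emph{Sparsity.} At every position that is sampled we have $\delta<r_i+c_j$, and so $p_{ij}\le2h|A_{ij}|(r_i+c_j)/\delta^2$. By \eqref{eq:ns},
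\[
  \E\nnz(\tilde A)\le\frac{2h}{\delta^2}\Big(\sum_ir_i^2+\sum_jc_j^2\Big)=O(hS).\qedhere
\]
\end{proof}

\end{document}
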